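\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\bR}{{\bf R}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Formal solutions for collapsing co-associative K3 fibrations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Donaldson's theorem on formal $G_2$-structures with collapsing K3 fibres. Recall that a positive $3$-form $\phi$ on an oriented $7$-manifold determines a metric, and is called {\it torsion-free} when $\phi$ and $*_\phi\phi$ are closed \cite{J}. Suppose that the manifold is fibred over a $3$-ball $B$ by copies of the K3 manifold $X$, that $\phi$ vanishes on the fibres, and that their volume is of order $\epsilon^2$. The torsion-free condition is then a system of six equations depending on $\epsilon$. Donaldson showed that at $\epsilon=0$ the system reduces to the maximal submanifold equation for a map $h:B\to H^2(X;\bR)$ \cite[Lemmas 5 and 6]{D}. The main result proved in his paper is that solutions of the limiting system extend to formal power series solutions in $\epsilon$ \cite[Proposition 3]{D}. These statements are Proposition 1 and Theorem 1 below, and we prove them without using any result of \cite{D}. Like the original theorem, ours says nothing about convergence or singular fibres.

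The original proof has two layers. With $h$ fixed, a four-step induction solves five of the equations. Its key ingredient is the exactness of a complex of spinor bundles on $X$, deduced from a vanishing theorem for a twisted Dirac operator, and its compatibility condition comes from the invariance of Hitchin's functional. A second iteration then varies $h$, which requires the output of the first as a function of $h$. Three observations let us dispense with this apparatus.
\begin{enumerate}
\item One can take the volume form of the fibres as a variable and keep it {\it fixed}. The horizontal component of $\phi$ is then no longer an unknown, and its equation follows algebraically from another one. Two of the four steps disappear.
\item The fibrewise linear theory is just the Hodge decomposition of $2$-forms. The error term is described by a $3\times3$ matrix of functions, and one integration by parts shows that this matrix is symmetric. No spinors or curvature properties of $X$ are involved.
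\item The map $h$ can be corrected within the same induction. Exact forms, harmonic forms and divergence-free vector fields remove the three error terms in turn, and no correction undoes an earlier one.
\end{enumerate}

The equations and the strategy of order-by-order correction are Donaldson's, and the link with maximal submanifolds goes back to Baraglia's work on torus fibres \cite{B}. The first two identities in our Lemma 1 are forms of the identity in \cite[Lemma 1]{D}, obtained here by direct calculation. The closest later work that we know is that of Y.~Li \cite{L2}, who constructs formal solutions for a related problem with a collapsing circle. He uses the standard facts (a) and (b) of our Lemma 2 in building his leading-order ansatz \cite[\S2.3]{L2}, and a second variation formula like the one in our Lemma 4 \cite[\S2.4]{L2}. Prescribing the matrix $\omega_i\wedge\omega_j$ by exact perturbations of a triple of $2$-forms is familiar from \cite{D0}, \cite{FLS}, \cite{F}. Pairs of mutually adjugate matrices, like our $P$ and $Q$, occur for $G_2$-structures with symmetry in \cite{C}, \cite{MS}.

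\section{The equations of a co-associative fibration}

Let $X$ be the oriented $4$-manifold underlying a K3 surface, so that $b_1=b_3=0$ and $b^+=3$. Let $B$ be a ball in $\bR^3$ with co-ordinates $t_i$, and put $M=X\times B$. The ball may be open or closed; in the closed case smoothness and positivity are required up to the boundary. We work with forms and vector fields on $X$ depending smoothly on $t\in B$. The symbols $d$, $\iota$, $L$ and $\int$ refer to $X$ unless otherwise indicated. In a formula containing all three of $i,j,k$, these indices are a cyclic permutation of $1,2,3$.

A {\it connection} on $M\to B$ is given by horizontal vector fields $\xi_i=\partial_i+v_i$, where the $v_i$ are vertical. Put
$$ \nabla_i=\partial_i+L_{v_i},\qquad F_i=[\xi_j,\xi_k]. $$
The $F_i$ are vertical and $[\nabla_j,\nabla_k]=L_{F_i}$. The operator $\nabla_i$ commutes with $d$, and on the cohomology classes of closed forms it acts as $\partial_i$. We extend a form $\alpha$ on the fibres to $M$ by requiring that $\iota_{\xi_i}\alpha=0$. Cartan's formula then gives
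\begin{equation}\label{dM}
d_M\alpha=d\alpha+\sum dt_i\wedge\nabla_i\alpha-\sum dt_j\,dt_k\wedge\iota_{F_i}\alpha .
\end{equation}

A triple of $2$-forms $\omega_i$ on $X$ is {\it positive} if at each point it is a $GL^+(3,\bR)$ transform of the standard triple $dx_0dx_i+dx_jdx_k$, for some oriented co-ordinates. Given such a triple and a positive volume form $\mu$ on the fibres, define
\begin{equation}\label{defs}
\omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \lambda=(\det Q)^{1/2},\qquad P=\lambda Q^{-1},\qquad \Theta_i=\sum_j P_{ij}\omega_j .
\end{equation}
For a given triple, choosing $\mu$ is equivalent to choosing the positive function $\lambda$. The map $Q\mapsto P$ is a diffeomorphism of the space of positive definite symmetric matrices, since $\lambda=\det P$ and $Q=(\det P)P^{-1}$. Differentiating the two determinants, we have for any derivative $\delta$
\begin{equation}\label{jacobi}
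\delta\lambda=\sum Q_{ij}\,\delta P_{ij}=\tfrac12\sum P_{ij}\,\delta Q_{ij}.
\end{equation}
We give each fibre the metric with volume form $\mu$ for which the $\omega_i$ are self-dual.

For $\epsilon>0$, the positive $3$-forms with co-associative fibres and compatible orientations, and their duals, are
$$ \phi=\epsilon\sum\omega_i\,dt_i-\lambda\,dt_1dt_2dt_3,\qquad *_\phi\phi=\epsilon^2\mu-\epsilon\sum\Theta_i\,dt_jdt_k . $$
To check the second formula at a point, note that it is unchanged by oriented linear changes of the $t_i$. So we may take $Q=1$, and then it is the flat model. (Our constants are those of \cite[\S2.1]{L1}. The formula printed in \cite[Lemma 3]{D} omits the minus sign and a factor $\frac12$ in $\mu$.) Now set
\begin{align*}
C_{ij}&=\nabla_i\omega_j-\nabla_j\omega_i, & D&=d\lambda+\epsilon\sum\iota_{F_i}\omega_i,\\
E_i&=d\Theta_i+\epsilon\,\iota_{F_i}\mu, & G&=\sum\nabla_i\Theta_i .
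\end{align*}
By (\ref{dM}), $\phi$ is torsion-free exactly when
\begin{equation}\label{system}
d\omega_i=0,\qquad C_{ij}=0,\qquad D=0,\qquad \nabla_i\mu=0,\qquad E_i=0,\qquad G=0 .
\end{equation}
This is the system (16) of \cite{D}, in the same order. It also makes sense for $\epsilon=0$ and, by Taylor expansion of (\ref{defs}), for formal power series in $\epsilon$ whose constant terms satisfy the positivity conditions. The next lemma holds in all these cases.

\begin{lem}
Suppose that $d\omega_i=0$ and $\nabla_i\mu=0$. Then, for every vertical vector $w$,
\begin{gather}
\sum E_i\wedge\iota_w\omega_i=D\wedge\iota_w\mu,\label{I1}\\
G\wedge\omega_j=\sum_i\Theta_i\wedge C_{ji},\label{I2}\\
dE_i=0,\qquad dD=\epsilon\sum\nabla_iC_{jk},\qquad dG=\sum\nabla_iE_i.\label{I3}
\end{gather}
In particular, $E=0$ implies $D=0$.
\end{lem}

The symmetry of $P$ and (\ref{jacobi}) give
$$ \sum d\Theta_i\wedge\iota_w\omega_i=\tfrac12\sum dP_{ij}\wedge\iota_w(\omega_i\wedge\omega_j)=d\lambda\wedge\iota_w\mu . $$
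Also $\iota_{F_i}\mu\wedge\iota_w\omega_i=\omega_i(F_i,w)\mu=\iota_{F_i}\omega_i\wedge\iota_w\mu$. This proves (\ref{I1}).

Next apply $\nabla_i$ to the relation $\Theta_i\wedge\omega_j=2\lambda\delta_{ij}\mu$ and sum over $i$. By (\ref{jacobi}),
$$ G\wedge\omega_j+\sum_i\Theta_i\wedge\nabla_i\omega_j=2(\nabla_j\lambda)\mu=\sum_{i,l}P_{il}(\nabla_jQ_{il})\mu=\sum_i\Theta_i\wedge\nabla_j\omega_i, $$
which is (\ref{I2}).

Finally $d\iota_{F_i}\mu=[\nabla_j,\nabla_k]\mu=0$ and $\sum d\iota_{F_i}\omega_i=\sum[\nabla_j,\nabla_k]\omega_i=\sum\nabla_iC_{jk}$. The Jacobi identity $\sum[\xi_i,F_i]=0$ gives $\sum\nabla_i\iota_{F_i}\mu=0$. These three facts yield (\ref{I3}).

\subsection{Hodge theory on a fibre}

In this subsection $\omega_i$ is a closed positive triple on $X$ with $Q$ constant, that is, a {\it hyperk\"ahler} triple. The $\omega_i$ are closed and self-dual and $b^+=3$, so they form a basis of the self-dual harmonic forms. Means of functions and divergences of vector fields are taken with respect to $\mu$.

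\begin{lem}
\begin{enumerate}
\item[(a)] The map $\eta\mapsto(\eta\wedge\omega_j)$ is a bijection from exact $2$-forms to triples of $4$-forms with integral zero.
\item[(b)] Each closed $3$-form is $\sum df_j\wedge\omega_j$ for unique functions $f_j$ of mean zero.
\item[(c)] The map $w\mapsto(L_w\omega_i\wedge\omega_j)$ is a bijection from divergence-free vector fields to skew $3\times3$ matrices of $4$-forms with integral zero.
\end{enumerate}
\end{lem}

The self-dual forms orthogonal to the harmonic forms are the sums $\sum f_j\omega_j$ with each $f_j$ of mean zero. By the Hodge decomposition they are also the forms $\eta+*\eta$ with $\eta$ exact, and $\eta$ is unique. This gives (a), because $(\eta+*\eta)\wedge\omega_j=2\eta\wedge\omega_j$. Since $b_3=0$, a closed $3$-form is $d{*\eta}=d(\eta+*\eta)$ for a unique exact $\eta$, which gives (b).

For (c), a constant linear change of the triple reduces us to $Q=1$. If $w$ is divergence-free then $L_w(\omega_i\wedge\omega_j)=0$, so the matrix is skew. The standard triple satisfies $\iota_w\omega_i\wedge\omega_j=-w^\flat\wedge\omega_k$; by $SU(2)$-invariance it suffices to check this for $w=\partial/\partial x_0$. Applying $d$, we get
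$$ L_w\omega_i\wedge\omega_j=-dw^\flat\wedge\omega_k . $$
Since $b_1=0$, the map $w\mapsto dw^\flat$ is a bijection from divergence-free fields to exact $2$-forms. So (c) follows from (a).

\begin{lem}
Given exact $2$-forms $c_{ij}=-c_{ji}$, there are unique divergence-free vector fields $w_1,w_2,w_3$ with $L_{w_i}\omega_j-L_{w_j}\omega_i=c_{ij}$.
\end{lem}

Put $\Gamma_{ijl}=L_{w_i}\omega_j\wedge\omega_l$ and $c_{ijl}=c_{ij}\wedge\omega_l$. By (a) the equation is equivalent to $\Gamma_{ijl}-\Gamma_{jil}=c_{ijl}$. By (c), choosing the $w_i$ amounts to choosing an array $\Gamma_{ijl}$ of $4$-forms with integral zero, skew in $j,l$. As for the Levi-Civita connection, the unique solution is $\Gamma_{ijl}=\frac12(c_{ijl}-c_{jli}+c_{lij})$.

\medskip

All the inverses above are built from Green's operators and algebraic operations. The harmonic spaces have constant dimension, so in a smooth family the solutions depend smoothly on $t$. So do the harmonic representatives of smoothly varying classes.

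\subsection{The adiabatic limit}

Suppose that $\int\mu$ is independent of $t$, and write $\langle a,b\rangle=\int a\wedge b\,\big/\,2\!\int\mu$ for the rescaled cup product on $H^2(X;\bR)$. A map $h:B\to H^2(X;\bR)$ is {\it positive} if $g_{ij}=\langle\partial_ih,\partial_jh\rangle$ is positive definite. For such a map put
\begin{equation}\label{Psi}
\Psi_i(h)=\sqrt{\det g}\,\sum_j g^{ij}\partial_jh,\qquad \cM(h)=\sum\partial_i\Psi_i(h).
\end{equation}
Then $\cM(h)$ is $\sqrt{\det g}$ times the mean curvature vector of $h$, and $h$ is called {\it maximal} if this vanishes. The normal bundle $N$ of $h$ is negative definite. On a hyperk\"ahler fibre with $[\omega_i]=\partial_ih$, the space $N_t$ consists of the classes of the anti-self-dual harmonic forms.

\begin{prop}
Let $\epsilon=0$. If the first five equations of (\ref{system}) hold, then $Q$ is constant on each fibre, $\int\mu$ is independent of $t$, and $[\omega_i]=\partial_ih$ for a positive map $h$ with $g=Q$. The sixth equation then holds if and only if $h$ is maximal.

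Conversely, suppose that the $\omega_i$ are closed, $[\omega_i]=\partial_ih$, $Q$ is constant on each fibre and $\int\mu$ is independent of $t$. Then there is exactly one connection for which the first five equations hold.
\end{prop}

The $\omega_i$ and $\Theta_i$ are closed and self-dual. Since $b^+=3$, the $\Theta_i$ are constant combinations of the $\omega_j$ on each fibre. Thus $P$, and hence $Q$, is constant on each fibre. In cohomology, $\nabla_i\mu=0$ says that $\int\mu$ is constant and $C_{ij}=0$ says that $[\omega_i]=\partial_ih$ for some $h$. Integrating (\ref{defs}) gives $Q=g$, so $[\Theta_i]=\Psi_i(h)$ and $[G]=\cM(h)$. By (\ref{I2}) and (\ref{I3}), $G$ is anti-self-dual and closed, hence harmonic. It therefore vanishes exactly when $\cM(h)$ does.

For the converse, the equations $D=0$ and $E=0$ hold for any connection. Since $\int\partial_i\mu=0$, we can solve $d\iota_{v_i}\mu=-\partial_i\mu$. This gives a connection with $\nabla_i\mu=0$, unique up to the addition of divergence-free fields. Its forms $C_{ij}$ are exact, and Lemma 3 provides the unique addition which removes them.

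\medskip

Write $\cM'$ for the linearisation of $\cM$ at $h$. For a section $s$ of $N$, let $Js$ be the normal component of $\cM'(s)$.

\begin{lem}
If $h$ is maximal then $J$ is surjective on smooth sections of $N$.
\end{lem}

Put $A_{ij}=\langle s,\partial_i\partial_jh\rangle=-\langle\partial_is,\partial_jh\rangle$. The variation of $g$ in the direction $s$ is $-2A$, and this is trace-free because $h$ is maximal. Raising indices with $g$, we find
$$ \cM'(s)=\sum_{i,j}\partial_i\Big(\sqrt{\det g}\,\big(g^{ij}\partial_js+2A^{ij}\partial_jh\big)\Big). $$
So $J$ has the principal part of a scalar Laplacian.

Suppose first that $B$ is closed and that $s$ vanishes on $\partial B$. We have $\sum g^{ij}\langle\partial_is,\partial_js\rangle=|A|^2-|\nabla^Ns|^2$, where $\nabla^N$ is the normal connection and the norms are the positive definite ones. Integration by parts gives
$$ \int_B\langle Js,s\rangle\,dt=\int_B\big(|\nabla^Ns|^2+|A|^2\big)\sqrt{\det g}\;dt . $$
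Hence the Dirichlet problem for $J$ has no kernel. For an operator with this principal part the Dirichlet problem has index zero and is regular up to the boundary \cite[Chapter 5]{T}, so $J$ is onto.

For an open ball, with no assumption at the boundary, we quote two classical linear results. An elliptic operator on a connected non-compact manifold is surjective on smooth sections if its formal adjoint has the unique continuation property \cite[Chapter III]{M}. This property means that a solution on a connected open set is zero if it vanishes on a non-empty open subset. It holds for second-order systems with smooth coefficients and the principal part of a scalar Laplacian \cite{A}, so it holds for the adjoint of $J$.

\subsection{Solutions to all orders}

We can now state and prove Donaldson's theorem. A superscript $(n)$ denotes the coefficient of $\epsilon^n$.

\begin{thm}
Let $(\omega_i,v_i,\lambda)$ satisfy the first five equations of (\ref{system}) with $\epsilon=0$, and let $[\omega_i]=\partial_ih$.
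\begin{enumerate}
\item There are formal power series $\omega_i^\epsilon,v_i^\epsilon,\lambda^\epsilon$, with constant terms $\omega_i,v_i,\lambda$, which solve the first five equations of (\ref{system}) and satisfy $[\omega_i^\epsilon]=\partial_ih$.
\item If $h$ is maximal, there are formal power series $h^\epsilon,\omega_i^\epsilon,v_i^\epsilon,\lambda^\epsilon$, with constant terms $h,\omega_i,v_i,\lambda$, which solve all six equations and satisfy $[\omega_i^\epsilon]=\partial_ih^\epsilon$.
\end{enumerate}
In both cases the volume form $\mu$ can be taken to be independent of $\epsilon$.
\end{thm}

We prove the two parts together. For the first part, keep $h^\epsilon=h$, omit Step 2 and ignore all mention of $G$.

Keep $\mu$ fixed and define $\lambda^\epsilon$ by (\ref{defs}). We only consider series in which $\omega_i^\epsilon$ is closed with class $\partial_ih^\epsilon$, and $v_i^\epsilon-v_i$ is divergence-free. The first and fourth equations then hold automatically and Lemma 1 applies. In particular the third equation follows from the fifth. So we only have to make $C$, $E$ and $G$ vanish.

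From now on $C,D,E,G$ refer to the series under construction, while $\omega_i,P,Q,\Theta_i,\nabla_i$ refer to the given solution at $\epsilon=0$. Suppose that
$$ C,\ E,\ G=O(\epsilon^n) $$
for some $n\geq1$. By Proposition 1 the constant series satisfy this with $n=1$. We shall improve $n$ to $n+1$ by changing only the coefficients of $\epsilon^n$.

Consider adding $\epsilon^n\eta_i$ to $\omega_i^\epsilon$ and $\epsilon^nw_i$ to $v_i^\epsilon$, where the $\eta_i$ are closed and the $w_i$ are divergence-free. Define $q$ by
$$ \eta_i\wedge\omega_j+\omega_i\wedge\eta_j=2q_{ij}\,\mu, $$
let $p$ be the image of $q$ under the derivative of $Q\mapsto P$, and put $\theta_i=\sum_j(p_{ij}\omega_j+P_{ij}\eta_j)$. On each fibre, $q\mapsto p$ is a constant linear automorphism of the symmetric matrices. The coefficients of order less than $n$ are unaffected, and
\begin{equation}\label{changes}
\begin{array}{lll}
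E_i^{(n)}&\mbox{changes by}& d\theta_i=\sum_j dp_{ij}\wedge\omega_j,\\[4pt]
G^{(n)}&\mbox{changes by}&\sum_i(\nabla_i\theta_i+L_{w_i}\Theta_i),\\[4pt]
C_{ij}^{(n)}&\mbox{changes by}&\nabla_i\eta_j-\nabla_j\eta_i+L_{w_i}\omega_j-L_{w_j}\omega_i .
\end{array}
\end{equation}
The $w_i$ do not appear in the first line because the curvature enters $E$ with a factor $\epsilon$.

\medskip

{\bf Step 1. Exact forms.}
The forms $E_i^{(n)}$ are closed by (\ref{I3}). By Lemma 2(b),
$$ E_i^{(n)}=\sum_j dT_{ij}\wedge\omega_j $$
for a matrix $T$ of functions of mean zero on each fibre. We claim that $T$ is symmetric.

Let $w$ be a divergence-free field on a fibre, and write $\iota_w\mu=d\beta$. By (\ref{I1}) and (\ref{I3}),
$$ \sum\int E_i\wedge\iota_w\omega_i^\epsilon=\int D\wedge d\beta=\int dD\wedge\beta=O(\epsilon^{n+1}). $$
Taking the coefficient of $\epsilon^n$ and integrating by parts gives
$$ \sum_{i,j}\int T_{ij}\;L_w\omega_i\wedge\omega_j=0 . $$
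By Lemma 2(c) we may choose $w$ with $L_w\omega_i\wedge\omega_j=(T_{ij}-T_{ji})\mu$. Then $\sum\int(T_{ij}-T_{ji})^2\mu=0$, which proves the claim.

Let $q$ be the symmetric matrix corresponding to $p=-T$. Its entries have mean zero, so Lemma 2(a) gives exact forms $\eta_i$ with $\eta_i\wedge\omega_j=q_{ij}\mu$. After adding $\epsilon^n\eta_i$ to $\omega_i^\epsilon$ we have $E^{(n)}=0$.

\medskip

{\bf Step 2. Harmonic forms.}
Now $G^{(n)}$ is closed, by (\ref{I3}). For a section $s$ of $N$, add $\epsilon^ns$ to $h^\epsilon$ and add $\epsilon^n\eta_i$ to $\omega_i^\epsilon$, where $\eta_i$ is the harmonic representative of $\partial_is$. The self-dual part of $\eta_i$ is harmonic, hence a constant combination of the $\omega_j$. So $q$ and $p$ are constant on each fibre, the $\theta_i$ are closed, and $E^{(n)}$ remains zero.

Integrating the definition of $q$ gives $q_{ij}=\langle\partial_is,\partial_jh\rangle+\langle\partial_ih,\partial_js\rangle$, which is the variation of $g_{ij}$ in the direction $s$. Comparing (\ref{defs}) with (\ref{Psi}), we see that $[\theta_i]$ is the variation of $\Psi_i(h)$. By (\ref{changes}), the class $[G^{(n)}]$ changes by $\sum\partial_i[\theta_i]=\cM'(s)$. Using Lemma 4, we choose $s$ so that the normal component of $[G^{(n)}]$ becomes zero.

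\medskip

{\bf Step 3. The connection.}
The forms $C_{ij}^{(n)}$ are exact, since $[\omega_i^\epsilon]=\partial_ih^\epsilon$. By Lemma 3 and (\ref{changes}), we can make $C^{(n)}=0$ by adding divergence-free fields $\epsilon^nw_i$ to the $v_i^\epsilon$. This leaves $E^{(n)}$ alone and changes $G^{(n)}$ by the exact form $\sum L_{w_i}\Theta_i$.

\medskip

We now have $C,E=O(\epsilon^{n+1})$. By (\ref{I2}), $G^{(n)}\wedge\omega_j=0$ for each $j$. So $G^{(n)}$ is closed and anti-self-dual, hence harmonic with class in $N$. That class is zero by Step 2, and therefore $G^{(n)}=0$. This completes the induction. Stage $n$ changes only the coefficients of $\epsilon^n$, so the process defines formal power series with $C=E=G=0$, and the theorem is proved.

\end{document}
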